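# The Naito–Sagaki rule for tensor products and orthogonal groups, and its failure for other foldings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Naito–Sagaki rule decomposes the restriction of an irreducible $GL_{2n}$-module to $Sp_{2n}$ by counting tableaux whose column paths are dominant. We extend it to any skew shape and any starting weight. We then prove a rule of the same generality for the odd and even orthogonal groups, with no stable-range hypothesis. Finally, we show that the unmodified path rule can fail for every Littelmann path model: this happens for $\mathfrak{so}_{2n+1}\subset\mathfrak{sl}_{2n+1}$ and for $G_2\subset\mathfrak{so}_8$. For $\mathfrak{so}_{2n-1}\subset\mathfrak{so}_{2n}$ we construct models in which it holds.

## 1. Results

Let $\mathcal P\subset\mathbb Z^n$ be the set of partitions with at most $n$ parts, and let $\ell(\nu)$ be the number of nonzero parts of $\nu$. Put
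$$\mathcal A=\{1<\dots<n<0<\bar n<\dots<\bar 1\},\qquad \mathcal A_{2n+1}=\mathcal A,\qquad \mathcal A_{2n}=\mathcal A\setminus\{0\}.$$
The letters $i,\bar i,0$ have weights $\varepsilon_i,-\varepsilon_i,0$.

We read a semistandard skew tableau by columns from right to left, each column from top to bottom. For $\nu\in\mathcal P$, the tableau is **$\nu$-dominant** if $\nu+\operatorname{wt}(w)\in\mathcal P$ for every prefix $w$ of its word.

For a skew shape $D$ and $N\in\{2n,2n+1\}$, let $S_D$ be the skew Schur polynomial evaluated at $x_1^{\pm1},\dots,x_n^{\pm1}$, together with $1$ if $N$ is odd. Write $sp_\nu$ for the irreducible characters of $Sp_{2n}$.

### Previous work

Naito and Sagaki [NS] conjectured that, for $N=2n$ and a partition $\lambda$,
$$S_\lambda=\sum_T sp_{\operatorname{wt}T},\tag{1}$$
where $T$ runs over the $0$-dominant tableaux of shape $\lambda$ on $\mathcal A_{2n}$. Schumann and Torres [ST] proved this. It is also the main theorem of Naito–Suzuki–Watanabe [NSW], who use $\imath$quantum groups, and Muniz [M] gave a third proof. Azenhas [A] studies these tableaux by linear inequalities. All these works treat the symplectic group, straight shapes and starting weight $0$.

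Positive formulas of other kinds are known for symplectic branching [Su, K], orthogonal branching [JK, Fr], and the exceptional foldings [Fe]. Pieri rules are treated in [O], and symplectic tensor multiplicities are related to other branching coefficients in [GGL]. Our contribution concerns the scope of the dominant-path rule (1) itself.

### New results

**Theorem 1.** For $N=2n$, every skew shape $D$ and every $\nu\in\mathcal P$,
$$sp_\nu\,S_D=\sum_T sp_{\nu+\operatorname{wt}T},$$
where $T$ runs over the $\nu$-dominant tableaux of shape $D$ on $\mathcal A_{2n}$.

Formula (1) is the case $\nu=0$, $D=\lambda$. Theorem 1 is not an instance of the tensor product rule for crystals, because the symplectic crystal operators do not preserve the set of tableaux. For example, with $n=2$ and $D=(2,2)$, the operator $\tilde f_1$ sends $2\bar2\,2\bar2$ to $2\bar2\,2\bar1$.

For the orthogonal groups, let $N\ge3$ and $n=\lfloor N/2\rfloor$. Let $o_\nu$ be the irreducible character of $SO_N$ of highest weight $\nu$, with one exception: if $N$ is even and $\nu_n>0$, let it be the sum of the two characters of highest weights $(\nu_1,\dots,\nu_{n-1},\pm\nu_n)$. Thus $o_\nu$ is always the restriction of an irreducible character of $O_N$.

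We use the full alphabet $\mathcal A$ for both parities of $N$. Suppose that a column $C$ of a $\nu$-dominant tableau takes the running weight from $\alpha\in\mathcal P$ to $\beta\in\mathcal P$. Put $k=\max(\ell(\alpha),\ell(\beta))$. The **core** of $C$ consists of its entries other than $1,\dots,k,\bar k,\dots,\bar1$. If the core has $s$ entries, call $C$

- **admissible** if $s\le N-2k$;
- **proper** if $0<s<N-2k$.

The tableau is **$N$-orthogonal** if all its columns are admissible and its proper columns can be split into pairs of adjacent columns whose cores occupy the same rows.

For $N$ even, let $r(T)$ be the number of columns with $\alpha_n=1$ and $\beta_n=0$. For $N$ odd, put $r(T)=0$.

**Theorem 2.** For every $N\ge3$, every skew shape $D$ and every $\nu\in\mathcal P$,
$$o_\nu\,S_D=\sum_T2^{r(T)}\,o_{\nu+\operatorname{wt}T},$$
where $T$ runs over the $\nu$-dominant $N$-orthogonal tableaux of shape $D$ on $\mathcal A$. If $\nu=0$ and $D$ is a straight shape, then $r(T)=0$ for all these $T$. So they count the branching multiplicities from $GL_N$ to $SO_N$.

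For example, take $N=4$, $\nu=0$ and $D=(3,2,1)$. The tableaux, listed by columns in reading order, are
$$1|12|12\bar2,\quad 1|12|12\bar1,\quad 1|1\bar1|12\bar2,\quad 1|10|10\bar1,\quad 1|1\bar1|12\bar1 .$$
Hence $S_{321}=o_{31}+o_{22}+2o_2+o_{11}$, with dimensions $64=30+10+18+6$.

It is natural to ask whether another path model would remove the pairing condition, and whether (1) extends to other foldings. Let $\sigma$ be a diagram automorphism of a simple Lie algebra $\mathfrak g$, and put $\mathfrak k=\mathfrak g^\sigma$. For a dominant path $\pi$ from $0$ to $\lambda$, let $B(\pi)$ be its path model [L]. Following [ST], call $\pi$ **adapted** if
$$V(\lambda)|_{\mathfrak k}\cong\bigoplus_\eta V_{\mathfrak k}(\operatorname{res}\eta(1)).$$
Here there is one summand for each $\eta\in B(\pi)$ whose restriction stays in the dominant chamber of $\mathfrak k$. We call such $\eta$ $\mathfrak k$-dominant.

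**Theorem 3.**

1. For $\mathfrak{so}_{2n+1}\subset\mathfrak{sl}_{2n+1}$, no nonzero dominant weight has an adapted path.
2. For $G_2\subset\mathfrak{so}_8$, the weight $m\theta$ has no adapted path when $m\ge3$. Here $\theta$ is the highest root.
3. For $\mathfrak{so}_{2n-1}\subset\mathfrak{so}_{2n}$, every dominant weight has an adapted path.

Together with (1), this decides whether adapted paths always exist for every folding except $F_4\subset E_6$. We do not settle that case.

The cancellation method is modelled on Stembridge's proof of the Littlewood–Richardson rule [St]. Lemma 4 is a form of the Bender–Knuth symmetry [BK].

## 2. Cancellation, and the proof of Theorem 1

### 2.1. Notation

We treat $Sp_{2n}$, $SO_{2n+1}$ and $SO_{2n}$ together, as types C, B and D. Respectively, put
$$\rho=(n,\dots,1),\qquad (n-\tfrac12,\dots,\tfrac12),\qquad (n-1,\dots,0).$$
Let $W$ be the group of all signed permutations. Let $\operatorname{sgn}$ be the character of $W$ that is $-1$ on transpositions, and whose value on a single sign change is $-1$ in types B and C and $+1$ in type D. With $\Delta$ the Weyl denominator, define
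$$\langle\gamma;f\rangle=\Delta^{-1}\sum_{w\in W}\operatorname{sgn}(w)\,w(x^{\gamma+\rho}f).$$

Let $\mu\in\mathcal P$. By Weyl's formula, $\langle\mu;1\rangle$ is $sp_\mu$ or $o_\mu$, except that it is $2o_\mu$ in type D when $\mu_n=0$. Also $\langle\nu;S_D\rangle=\langle\nu;1\rangle S_D$. Directly from the definition,
$$wf=f,\quad w(\gamma+\rho)=\gamma'+\rho\quad\Longrightarrow\quad\langle\gamma';f\rangle=\operatorname{sgn}(w)\langle\gamma;f\rangle.\tag{2}$$

Take independent variables $t_a$ for $a\in\mathcal A_N$. Inside brackets we specialize $t_i=x_i$, $t_{\bar i}=x_i^{-1}$ and $t_0=1$. By (2),
$$\langle\gamma;f\rangle=0\quad\text{if }\gamma_{i+1}=\gamma_i+1\text{ and }f\text{ is symmetric in }t_i,t_{i+1}\text{ and in }t_{\overline{i+1}},t_{\bar i}.\tag{3}$$

Number the nonempty columns of $D$ by $1,\dots,m$ from right to left. A *column in position $j$* is a strictly increasing filling of the $j$-th one, identified with its set of letters. We add an empty column $\varnothing$ in position $0$, above all rows.

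For $E,E'$ in positions $j,j+1$, write $E'\preceq E$ if in every common row the entry of $E'$ is at most that of $E$. The top and bottom of $E'$ are weakly below those of $E$.

For a column $E$ on $\mathcal A_N$ in position $j$, put $t^E=\prod_{a\in E}t_a$ and
$$F(E)=\sum_{E\succeq E_{j+1}\succeq\dots\succeq E_m}t^{E_{j+1}}\cdots t^{E_m},\qquad[\gamma,E]=\langle\gamma;F(E)\rangle,$$
where all columns in the sum are on $\mathcal A_N$. Then $[\nu,\varnothing]=\langle\nu;S_D\rangle$, and $F(E)=1$ for $j=m$. For $j<m$,
$$[\gamma,E]=\sum_{E'\preceq E}[\gamma+\operatorname{wt}E',E'].\tag{4}$$

### 2.2. Two lemmas

Let $b$ be the successor of $a$ in $\mathcal A_N$. Say that $a$ is **free** in $E$ if $a\in E$ and $b\notin E$. In that case let $E^*$ be $E$ with $a$ replaced by $b$. Let $\tau$ exchange $t_a$ and $t_b$.

**Lemma 4.**

(a) If $a$ is free in $E'$ but not in $E$, then $E'\preceq E$ if and only if $E'^*\preceq E$.

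(b) If $a$ is not free in $E$, then $F(E)$ is $\tau$-invariant.

(c) Suppose $a$ is free in $E$. Put $Y=\sum t^{E'\setminus b}F(E')$, summed over the $E'\preceq E^*$ that have $b$ in the same row as $E^*$. Then $Y$ and $t_aF(E)+t_bF(E^*)$ are $\tau$-invariant, and
$$F(E^*)=F(E)+t_bY,\qquad t_bF(E^*)=\tau(t_aF(E))+t_at_bY.$$

*Proof.* (a) The equivalence can fail only if $E'\preceq E$ and both have $a$ in the same row. Then $E$ has $b$ in the next row. The column $E'$ also has a box in that row, and its entry must be $b$. This contradicts freeness.

We prove (b) and (c) by downward induction on the position. Both are clear in position $m$.

For (b), expand $F(E)=\sum_{E'\preceq E}t^{E'}F(E')$. A term in which $E'$ contains both or neither of $a,b$ is invariant by (b) in the next position. By (a), the other terms form pairs $E',E'^*$. The sum of each pair is invariant by (c) in the next position.

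For (c), the first identity follows from the definition of $\preceq$. A column $E'$ occurring in $Y$ does not contain $a$, since an entry just above its $b$ is at most the entry just above $a$ in $E$. So $Y$ is invariant by (b). So is $F(E^*)$, by (b) in the present position. The remaining claims follow from $t_aF(E)=t_aF(E^*)-t_at_bY$. ∎

For $\mu\in\mathcal P$, call a column **$\mu$-ordered** if $\mu+\operatorname{wt}(w)$ is weakly decreasing for each of its prefixes $w$. Negative coordinates are allowed. Call $(\mu,E)$ a **state** if, for all $i<n$,
$$\mu_i=\mu_{i+1}\ \text{ and }\ \overline{i+1}\in E\quad\Longrightarrow\quad\bar i\in E.\tag{$*$}$$
The pair $(\nu,\varnothing)$ is a state. If $C$ is $\alpha$-dominant, then $(\alpha+\operatorname{wt}C,C)$ is a state. Indeed, if $\overline{i+1}\in C$ and $\bar i\notin C$, then the last change in the difference of coordinates $i$ and $i+1$ is an increase.

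**Lemma 5.** If $(\mu,E)$ is a state, the sum (4) for $[\mu,E]$ may be restricted to the $\mu$-ordered $E'$.

*Proof.* Suppose $E'$ is not ordered. At the first letter where ordering fails, some coordinate $i+1$ exceeds coordinate $i$ by one. That letter is $\bar i$ or $i+1$.

Suppose it is $\bar i$. No later letter changes these two coordinates, and $\overline{i+1}$ is not free in $E'$. Nor is $i$ free, since otherwise coordinate $i$ would exceed coordinate $i+1$ just before $\bar i$ is read. The term vanishes by Lemma 4(b) and (3).

Suppose it is $i+1$. Then $\mu_i=\mu_{i+1}$ and $i\notin E'$. If $E'$ contains both or neither of $\overline{i+1},\bar i$, the term vanishes in the same way. By $(*)$ and Lemma 4(a), with $a=\overline{i+1}$, the remaining columns form pairs $E',E'^*$ with the same first failure. Such a pair contributes
$$\big\langle\mu+\operatorname{wt}(E'\setminus a);\ t_{\overline{i+1}}F(E')+t_{\bar i}F(E'^*)\big\rangle,$$
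which vanishes by Lemma 4(b),(c) and (3). ∎

For a $\mu$-ordered column $E'$, let $z=z(E')$ be the number of negative coordinates of $\mu+\operatorname{wt}E'$. These are the last $z$ coordinates, and they equal $-1$. So $E'$ contains $\bar n,\dots,\overline{n-z+1}$ and none of $n-z+1,\dots,n$. For $E'$ on $\mathcal A_N$, Lemma 4(b) gives:
$$F(E')\text{ specializes to an invariant of all signed permutations of the last }z\text{ variables.}\tag{5}$$

**Proof of Theorem 1.** In type C, if $z\ge1$ then $\mu+\operatorname{wt}E'+\rho$ ends in $0$. The term then vanishes by (2) and (5). So for any state, (4) reduces to the $\mu$-dominant $E'$, and each of these gives a new state. Iterating from $(\nu,\varnothing)$ proves the theorem. ∎

## 3. Proof of Theorem 2

Put $z_0=1$ in type B and $z_0=2$ in type D. If $z(E')>z_0$, then $\mu+\operatorname{wt}E'+\rho$ ends in $(\frac12,-\frac12)$ or $(1,0,-1)$ respectively. These terms vanish by (2) and (5). It remains to combine the terms with $z\le z_0$.

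### 3.1. Ordered columns

A column on $\mathcal A$ is $\alpha$-ordered exactly when the running weight is weakly decreasing at two moments: after all its letters $\le n$ have been read, and at the end.

For such a column, replace the negative coordinates of its end weight by zeros to obtain $\mu\in\mathcal P$. Put $k=\max(\ell(\alpha),\ell(\mu))$. Call its letters among $1,\dots,k,\bar k,\dots,\bar1$ its **frame**. The other letters are
$$k+1,\dots,k+p,\quad(0),\quad\bar n,\dots,\overline{n-z+1},\quad\overline{k+p},\dots,\overline{k+1},\tag{6}$$
where $0$ is optional and $p+z\le n-k$. Conversely, the same frame together with any list (6) of the same length gives an $\alpha$-ordered column. This holds because, if $k\ge1$, coordinate $k$ is positive after the letters $\le n$ have been read. The dominant columns are those with $z=0$.

Let $C$ be a proper $\alpha$-dominant column with end weight $\mu$ and core size $s$. Call $C$ **special** if $N$ is even and $s$ is odd. The special columns are exactly the admissible columns not on $\mathcal A_N$.

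There is a unique ordered column $C^\flat$ on $\mathcal A_N$ with the same frame and position as $C$ such that
$$z(C^\flat)=1\ \text{ if $C$ is special},\qquad z(C^\flat)=z_0\ \text{ otherwise}.$$
Counting letters in (6) shows that **$C\mapsto C^\flat$ is a bijection from the proper dominant columns to the ordered columns on $\mathcal A_N$ with $1\le z\le z_0$.** Indeed, the possible lengths of (6) are:

- $1,2,\dots,2(n-k)$ in type B with $z=1$;
- $1,3,\dots,2(n-k)-1$ in type D with $z=1$;
- $2,4,\dots,2(n-k)-2$ in type D with $z=2$.

Let $C^\sharp$ be obtained from $C^\flat$ by replacing $\bar n,\dots,\overline{n-z+1}$ in (6) by $\overline{k+p+z},\dots,\overline{k+p+1}$.

**Lemma 6.** The pair $(\mu,C^\sharp)$ is a state, and $[\mu,C^\flat]=[\mu,C^\sharp]$.

*Proof.* Condition $(*)$ is inherited from $C$ for $i<k$ and is clear for $i>k$. For $i=k$, the equality $\mu_k=\mu_{k+1}=0$ forces $\alpha_k>0$, so $\bar k$ lies in the frame.

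To pass from $C^\flat$ to $C^\sharp$, move the $z$ letters one at a time, the largest first. Each step replaces a free $\overline{i+1}$ by $\bar i$ in a column $E$ with $i\notin E$, where $\mu_i=\mu_{i+1}=0$. By Lemma 4, $F(E^*)-F(E)=t_{\bar i}Y$ with $Y$ symmetric in $t_{\overline{i+1}},t_{\bar i}$. It is also symmetric in $t_i,t_{i+1}$, because $F(E)$ and $F(E^*)$ are. Hence $[\mu,E^*]-[\mu,E]=\langle\mu-\varepsilon_i;Y\rangle=0$ by (3). ∎

For an admissible dominant column $C$ with end weight $\mu$, define
$$R(C)=\begin{cases}[\mu,C^\sharp]&\text{if $C$ is proper},\\ [\mu,C]&\text{otherwise.}\end{cases}$$
We regard $\varnothing$ as non-proper, with end weight $\nu$.

### 3.2. Comparing adjacent columns

If $E$ occupies rows $q+1,\dots,q+|E|$, put
$$H_E(a)=q+\#\{b\in E:b\le a\},\qquad c(E)=H_E(n)+H_E(0).$$
Take $q=0$ for $\varnothing$. Then $E'\preceq E$ if and only if $H_{E'}(a)\ge H_E(a)$ for all $a\in\mathcal A$.

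Fix a state $(\mu,E)$ and a $\mu$-ordered column $E'$ in the next position, both on $\mathcal A$. Put $\ell=\ell(\mu)$. Call $1,\dots,\ell,\bar\ell,\dots,\bar1$ the **outer** letters and the rest **inner**. Let
$$u=q+\#(E\cap\{1,\dots,\ell\}),\qquad v=u+\#\{\text{inner letters of }E\},$$
so that the inner letters of $E$ occupy rows $u+1,\dots,v$. Define $u',v'$ likewise for $E'$.

Call $E'$ **outer-compatible** with $E$ if $v'\ge v$ and $H_{E'}(a)\ge H_E(a)$ for every outer $a$. This depends only on the outer letters of the two columns, and it implies $u'\ge u$.

Let $d$ be the number of barred inner letters of $E$ minus the number of its inner letters $\le n$. Let $g$ be the number of indices $i>\ell$ with $(\mu+\operatorname{wt}E')_i=1$. Then $c(E)=u+v-d$ and $c(E')=u'+v'+g-z(E')$. Therefore
$$c(E')-c(E)=(u'-u)+(v'-v)+g+d-z(E').\tag{7}$$

**Lemma 7.** We have $E'\preceq E$ if and only if $E'$ is outer-compatible with $E$ and $c(E')\ge c(E)$.

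*Proof.* Necessity is clear. For sufficiency, note that $H(n)=\lfloor c/2\rfloor$ and $H(0)=\lceil c/2\rceil$. So the required inequalities hold at $n$ and at $0$.

The inner letters $\le n$ of $E'$ form an initial segment of $\ell+1,\dots,n$. Hence
$$H_{E'}(\ell+i)=\min(u'+i,H_{E'}(n))\ge\min(u+i,H_E(n))\ge H_E(\ell+i).$$
By $(*)$, the barred inner letters of $E$ form a final segment of $\bar n,\dots,\overline{\ell+1}$. Hence, for $a=\overline{\ell+i+1}$,
$$H_E(a)=\max(v-i,H_E(0))\le\max(v'-i,H_{E'}(0))\le H_{E'}(a).\qquad∎$$

Now let $C$ be an admissible dominant column with end weight $\mu$. For $E=C$ we have $d=k-\ell\ge0$, and for $E=C^\sharp$ we have $d>0$. The columns $C$ and $C^\sharp$ have the same outer letters. Lemma 7 and (7) give three consequences.

**(I)** A $\mu$-dominant column $C'$ satisfies $C'\preceq C$ if and only if it is outer-compatible with $C$.

**(II)** Let $E\in\{C,C^\sharp\}$ and $E'$ be on $\mathcal A_N$. Suppose $E'$ is $\mu$-ordered and outer-compatible with $E$, and $z(E')\le z_0$. Then $E'\preceq E$ fails exactly when
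$$z(E')=z_0,\qquad u'=u,\qquad v'=v,\qquad g=d=0.\tag{8}$$
In type D this uses that $c(E)$ and $c(E')$ are even.

Condition (8) is impossible for $E=C^\sharp$, since $d>0$. It is also impossible for a non-proper $E=C$. In that case $d=0$ means that the inner letters of $C$ form its core, so they are none or all of the inner letters of $\mathcal A_N$. The column $E'$ would have equally many inner letters, yet it contains $\bar n$ and not $n$.

**(III)** Let $C$ be proper. Call a $\mu$-dominant $C'\preceq C$ a **twin** of $C$ if $c(C')=c(C)$. By (7), this means $u'=u$, $v'=v$ and $g=d=0$. Both columns then have $k=\ell$, their cores occupy the same rows, and $C'$ is proper. Conversely, cores in the same rows give equal values of $c$, by (6) with $z=0$. So twins are exactly the pairs in the definition of an $N$-orthogonal tableau.

### 3.3. The contribution of a proper column

For a special column $C$, let $C^+$ be $C$ with $0$ replaced by $n$. Note that $C^\flat$ is then $C$ with $0$ replaced by $\bar n$.

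**Lemma 8.** Let $C$ be a proper $\alpha$-dominant column with end weight $\mu$, and put $Q(C)=\sum_{C'\text{ twin of }C}R(C')$.

(a) If $C$ is not special, then $[\mu,C]+[\alpha+\operatorname{wt}C^\flat,C^\flat]=Q(C)$.

(b) If $C$ is special, then $[\alpha+\operatorname{wt}C^\flat,C^\flat]=Q(C)+[\mu+\varepsilon_n,C^+]$. The last term vanishes if $\mu_{n-1}=0$.

*Proof.* (a) The vector $\alpha+\operatorname{wt}C^\flat+\rho$ ends in $-\frac12$ in type B and in $(0,-1)$ in type D. The vector $\mu+\rho$ ends in $\frac12$ or $(1,0)$ respectively, and agrees with it elsewhere. So (2), (5) and Lemma 6 give
$$[\alpha+\operatorname{wt}C^\flat,C^\flat]=-[\mu,C^\flat]=-R(C).\tag{9}$$
We must therefore show $[\mu,C]-[\mu,C^\sharp]=Q(C)$. In position $m$ both sides are zero.

Otherwise expand both brackets by Lemma 5 and discard the terms with $z>z_0$. By (II), the expansion of $[\mu,C^\sharp]$ consists of that of $[\mu,C]$ together with the outer-compatible $E'$ satisfying (8) for $E=C$. By §3.1 and (III), these are the columns $C'^\flat$ with $C'$ a twin of $C$. Each contributes $-R(C')$, by (9) applied to $C'$. This proves (a).

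(b) Apply Lemma 4(c) to $E=C^+$ with $a=n$ and $b=\bar n$. Since $(\mu+\rho)_n=0$ and a sign change has $\operatorname{sgn}=1$,
$$[\mu-\varepsilon_n,C^\flat]=[\mu+\varepsilon_n,C^+]+\langle\mu;Y\rangle.$$
Neither $n-1$ nor $\bar n$ is free in $C^+$. So if $\mu_{n-1}=0$, the first term on the right vanishes by (3).

It remains to evaluate
$$\langle\mu;Y\rangle=\sum_{E'}[\mu+\operatorname{wt}E'+\varepsilon_n,E'].$$
The sum is over the $E'\preceq C^\flat$ having $\bar n$ in the same row as $C^\flat$. No such $E'$ contains $n$.

Apply the proof of Lemma 5 to the first $n-1$ coordinates only. It uses $(*)$ only for $i\le n-2$, where $C^\flat$ inherits it from $C$. Its pairing never moves $\bar n$. We may therefore keep only the $E'$ that are ordered in these coordinates.

If coordinate $n-1$ of $\mu+\operatorname{wt}E'$ is $-1$, then $E'$ contains $\bar n,\overline{n-1}$ and neither $n-1$ nor $n$. The weight in the bracket ends in $(-1,0)$, so the term vanishes by (3).

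Otherwise, replacing $\bar n$ by $0$ in $E'$ gives a $\mu$-dominant $C'\preceq C$ with $0$ in the same row as in $C$. Thus $C'$ is a twin of $C$, and $E'=C'^\flat$. Every twin arises once in this way, and its term is $R(C')$ by Lemma 6. ∎

### 3.4. The recursion

Call a dominant column **rising** if $N$ is even and the column takes the last coordinate from $0$ to $1$. Put $\delta(C)=1$ for rising columns and $\delta(C)=0$ otherwise.

Let $C$ be an admissible dominant column in position $j<m$, with end weight $\mu$. We claim that
$$R(C)=\sum_{C'\text{ not proper}}2^{\delta(C')}R(C')+\sum_{C'\text{ proper}}\ \sum_{C''\text{ twin of }C'}R(C''),\tag{10}$$
where $C'$ runs over the admissible $\mu$-dominant columns with $C'\preceq C$.

Expand $R(C)$ by Lemma 5. By (II), we obtain the sum over all outer-compatible $\mu$-ordered columns on $\mathcal A_N$ with $z\le z_0$. The columns $C'$ and $C'^\flat$ have the same outer letters. So by (I) and §3.1, the columns in this sum are:

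- the non-proper $C'$, each contributing $R(C')$;
- both $C'$ and $C'^\flat$, for each proper non-special $C'$;
- $C'^\flat$, for each special $C'$.

Lemma 8 turns the last two groups into the double sum in (10), plus extra terms $[\mu'+\varepsilon_n,C'^+]$. There is one extra term for each special $C'$ whose end weight $\mu'$ has $\mu'_{n-1}>0$.

Such a $C'$ has core $\{0\}$. Replacing $0$ by $n$ is a bijection from these columns to the admissible rising columns $\preceq C$; compatibility is preserved by (I). Admissible rising columns have $k=n$, so they are non-proper. Each of them therefore occurs a second time, which proves (10).

In position $m$ we have $R(C)=\langle\mu;1\rangle$. Iterating (10) from $\varnothing$ gives
$$\langle\nu;1\rangle S_D=\sum_T2^{\#\{\text{rising columns of }T\}}\langle\nu+\operatorname{wt}T;1\rangle,$$
summed over the $\nu$-dominant $N$-orthogonal tableaux. For odd $N$ this is the stated formula.

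For even $N$, write $\mu=\nu+\operatorname{wt}T$. Departures of the last coordinate from $0$ alternate with returns to $0$, so
$$\#\{\text{rising columns}\}+\mathbf 1_{\mu_n=0}-\mathbf 1_{\nu_n=0}=r(T).$$
The normalization of $\langle\mu;1\rangle$ in §2.1 now gives the formula.

Finally let $\nu=0$ and let $D$ be straight. We claim that in each column the letters $\le n$ form an initial segment $1,2,\dots$. Consider the first column that contains some $i+1$ but not $i$. Dominance forces an earlier column to contain $i$. That column begins with $1,\dots,i$, and hence so does every later column, a contradiction.

Consequently, once a column contains $n$, all later columns do. The last coordinate therefore never decreases across a column, and $r(T)=0$. This proves Theorem 2. ∎

## 4. Proof of Theorem 3

Write $\alpha_i,h_i$ for the simple roots and coroots of $\mathfrak g$. A path is $\mathfrak k$-dominant when the sum of the $h_i$ over each $\sigma$-orbit is nonnegative along it.

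We use the root operators of [L]. For a path $\eta$, put $m_i(t)=\min_{s\ge t}h_i(\eta(s))$. Then $f_i^a\eta$ is defined exactly when $m_i(1)-m_i(0)\ge a$, and
$$(f_i^a\eta)(t)=\eta(t)-\min\{a,\ m_i(t)-m_i(0)\}\,\alpha_i.\tag{11}$$
These operators reflect some segments of a path and translate the others.

We need three results from [L], valid for every dominant path $\pi$ ending at $\lambda$.

- Every element of $B(\pi)$ is obtained from $\pi$ by applying operators $f_i$.
- The endpoints of the paths in $B(\pi)$ give the character of $V(\lambda)$.
- For a set $J$ of nodes, the paths along which $h_j\ge0$ for all $j\in J$ give the decomposition of $V(\lambda)$ under the corresponding Levi subalgebra.

### 4.1. The pair $\mathfrak{so}_{2n+1}\subset\mathfrak{sl}_{2n+1}$

Here $\sigma(i)=2n+1-i$. Let $j\le n$ be maximal with $h_j(\lambda)+h_{\sigma(j)}(\lambda)>0$, and put
$$\mu=\operatorname{res}(\lambda-\alpha_j-\dots-\alpha_n)=\operatorname{res}\lambda-\varepsilon_j.$$
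This is a dominant weight, and it is a weight of the summand $V_{\mathfrak k}(\operatorname{res}\lambda)$. So the multiplicity of $V_{\mathfrak k}(\mu)$ is strictly less than the number of paths with restricted endpoint $\mu$. It suffices to show that all these paths are $\mathfrak k$-dominant.

Such a path $\eta$ is obtained from $\pi$ using exactly one operator from each pair $\{f_i,f_{\sigma(i)}\}$ with $j\le i\le n$. For $j<i<\sigma(j)$ we have $h_i(\lambda)=0$, so $f_i$ cannot be applied until the operator of an adjacent node has been applied. Hence, up to the symmetry $\sigma$, we have $\eta=f_n\cdots f_{j+1}f_j\pi$.

By (11), $\eta=\pi-\sum_{i=j}^nc_i\alpha_i$, where $c_{j-1}=0$ and
$$c_i(t)=\min\Big\{1,\ \min_{s\ge t}\big(h_i(\pi(s))+c_{i-1}(s)\big)\Big\}.$$
Each $c_i$ is nondecreasing and at most $1$. Therefore $c_{i-1}\le c_i\le h_i(\pi)+c_{i-1}$. It follows that
$$h_i(\eta)=(h_i(\pi)+c_{i-1}-c_i)+(c_{i+1}-c_i)\ge0\qquad(j\le i<n),$$
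$$(h_n+h_{n+1})(\eta)=(h_n(\pi)+c_{n-1}-c_n)+h_{n+1}(\pi)\ge0.$$
For every other node, $h_i(\eta)\ge h_i(\pi)\ge0$. So $\eta$ is $\mathfrak k$-dominant, and $\pi$ is not adapted. ∎

### 4.2. Triality

Let $2$ be the central node and $O=\{1,3,4\}$ the set of outer nodes. Then $\lambda=m\theta=m\omega_2$, with $m\ge3$. For $a\in\mathbb Z_{\ge0}^O$, put $|a|=\sum a_i$ and
$$\lambda(a;c)=\lambda-c\alpha_2-\sum_{i\in O}a_i\alpha_i.$$
Its restriction depends only on $c$ and $|a|$. When that restriction is dominant, let $M(c,|a|)$ be its branching multiplicity.

**Multiplicities.** The module $V(\lambda)$ is the quotient of the generalized Verma module for the node $2$ by a submodule generated in weight $\lambda-(m+1)\alpha_2$. So in $\alpha_2$-degree at most $m$,
$$\operatorname{ch}V(\lambda)=e^\lambda\prod_\alpha(1-e^{-\alpha})^{-1},\tag{12}$$
where $\alpha$ runs over $\theta=2\alpha_2+\alpha_1+\alpha_3+\alpha_4$ and the eight roots $\alpha_2+\sum_{i\in S}\alpha_i$ with $S\subseteq O$.

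Let $y$ and $z$ be the restrictions of $e^{-\alpha_2}$ and $e^{-\alpha_1}$. The positive roots of $G_2$ correspond to $z,y,yz,yz^2,yz^3,y^2z^3$. Multiply the restriction of (12) by $\prod(1-e^{-\beta})$ over these roots $\beta$. By Weyl's formula, for $c\le m$ the number $M(c,s)$ is the coefficient of $y^cz^s$ in
$$\frac{1-z}{(1-yz)^2(1-yz^2)^2}.$$
The pairs $(c,s)=(1,1),(2,3),(3,3)$ give dominant weights, and
$$M(1,1)=2,\qquad M(2,3)=1,\qquad M(3,3)=4.\tag{13}$$

**Paths.** Let $\pi$ be any dominant path ending at $\lambda$. Put $h=h_1+h_3+h_4$ and
$$L(t)=\min_{s\ge t}h_2(\pi(s)),\qquad L_i(t)=\min_{s\ge t}\big(h_i(\pi(s))+L(s)\big)\ge L(t).$$
Suppose $a_i\le c\le m$ for all $i\in O$. By (11),
$$\eta(a;c):=f_1^{a_1}f_3^{a_3}f_4^{a_4}f_2^c\pi=\pi-\min(c,L)\alpha_2-\sum_{i\in O}\min(a_i,L_i)\alpha_i.$$
Consequently
$$h_2(\eta(a;c))\ge L-2\min(c,L)+\min(|a|,L)\ge0\qquad\text{if }|a|\ge c,\tag{14}$$
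$$h(\eta(a;c))=h(\pi)+3\min(c,L)-2\sum_{i\in O}\min(a_i,L_i).\tag{15}$$

These formulas give a monotonicity property. Suppose that $\eta(a;c)$ is $\mathfrak k$-dominant, and that
$$c'\le c,\qquad a'_i\le\min(a_i,c'),\qquad c'\le|a'|\le\tfrac32c'.$$
Then $\eta(a';c')$ is $\mathfrak k$-dominant. Indeed, $h_2\ge0$ by (14). At times when $L\le c'$, (15) gives $h(\eta(a';c'))\ge h(\eta(a;c))\ge0$. At the other times it gives $h(\eta(a';c'))\ge3c'-2|a'|\ge0$.

Now let $|a|=3$. By the Levi rule and (12), the number of paths ending at $\lambda(a;3)$ along which $h_2\ge0$ equals the number of ways to write $3\alpha_2+\sum a_i\alpha_i$ as a sum of roots in (12) other than $\alpha_2$. There is exactly one way, using three roots of the form $\alpha_2+\alpha_i$. By (14), the unique such path is $\eta(a;3)$.

Suppose $\pi$ is adapted. By (13), exactly four of the ten paths $\eta(a;3)$ with $|a|=3$ are $\mathfrak k$-dominant.

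- If $\eta(a;3)$ is dominant and all $a_i\le2$, then $\eta(a;2)$ is dominant. Since $M(2,3)=1$, there is at most one such $a$.
- If $\eta(a;3)$ is dominant and some $a_i=3$, then $\eta(a/3;1)$ is dominant. Since $M(1,1)=2$, there are at most two such $a$.

So at most three of the ten paths are dominant, a contradiction. ∎

### 4.3. The pair $\mathfrak{so}_{2n-1}\subset\mathfrak{so}_{2n}$

Use standard coordinates, with $\alpha_n=\varepsilon_{n-1}+\varepsilon_n$. Restriction deletes the last coordinate. Applying $\sigma$ if necessary, assume $\lambda_n\ge0$.

Let $\omega=(\frac12,\dots,\frac12)$, and write $\pi_\gamma$ for the straight path to $\gamma$. We show that the dominant path
$$\pi=\pi_\omega*\pi_\lambda*\pi_{-\omega}$$
is adapted.

Let $B_0$ be the set of paths obtained from $\pi$ using only $f_1,\dots,f_{n-1}$. These operators act only on the middle piece, since $h_i(\omega)=0$ for $i<n$. The directions of that piece are permutations of $\lambda$. Hence every path in $B_0$ has nonnegative coordinates throughout.

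A path in $B_0$ is therefore $\mathfrak k$-dominant exactly when $h_1,\dots,h_{n-2}\ge0$ along it. By the Levi rule and the branching from $\mathfrak{gl}_n$ to $\mathfrak{gl}_{n-1}$, the restricted endpoints $\mu$ of these paths are those satisfying
$$\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_{n-1}\ge\lambda_n,\qquad\lambda_i-\mu_i\in\mathbb Z,$$
each occurring once. This is the classical branching rule from $\mathfrak{so}_{2n}$ to $\mathfrak{so}_{2n-1}$ [GW, §8.1].

Any other path of $B(\pi)$ is obtained by applying $f_n$ to some $\eta\in B_0$, followed by further operators $f_i$. Along $\eta$, the function $h_n$ rises from $0$ to $1$ on the first piece and is at least $1$ on the second. On the third piece it decreases to its final value, which is at least $1$ because $f_n\eta$ is defined. So $f_n$ reflects the first piece.

By (11), later operators only subtract nonnegative multiples of simple roots. The initial direction of the resulting path is thus a Weyl conjugate of $\omega$ different from $\omega$. It has at least two negative coordinates, so at least one lies among the first $n-1$. Such a path is not $\mathfrak k$-dominant. Hence $\pi$ is adapted. ∎
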